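\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\li}{\operatorname{li}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Degree bounds for modular Nahm sums of arbitrary rank}
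\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a symmetrizable Nahm sum of any rank $r$ with rational data, and let $K$ be the field of its Nahm point.
We prove that if $q^cF$ is modular, then $[K:\Q]$ is bounded in terms of $r$, the symmetrizer and an upper bound for $c$,
independently of the matrix and the linear term. In fact only finitely many Nahm points occur. For symmetric matrices
satisfying Nahm's torsion condition, the bound depends on $r$ alone. With no condition on $c$ or on the matrix, the Nahm
points of modular sums of given rank and symmetrizer lie in a compact subset of $(0,1)^r$ and have finitely many growth
rates. The dependence on the symmetrizer, which is absent in rank two, is unavoidable in every rank $r\ge3$.
The proofs combine congruences for the radial coefficients with the exponentially small terms of the expansions at the
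integer cusps.
\end{abstract}

\medskip
\noindent\textit{2020 Mathematics Subject Classification.} Primary 11F03; Secondary 11G55, 11P84, 33D15.\\
\textit{Keywords.} Nahm sums, modular functions, radial asymptotics, finite logarithms, complex saddle points.

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}\label{sec:intro}
Nahm's problem \cite{Nah,Z} asks which members of a class of $q$-hypergeometric series, indexed by positive-definite
quadratic forms, are modular. As $q\to1$ such a series is governed by a single algebraic point, its Nahm point.
Modularity makes the Bloch element of this point torsion \cite{CGZ,Miz}, but that does not bound its degree.
Hakimoglu-Brown \cite{HB1} proved that the degree is at most $24$ for every modular symmetrizable sum of rank two.
He then obtained sharp bounds and classifications in rank two \cite{HB2,HB3}, and showed that the symmetric modular sums
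of rank three have finitely many Nahm points \cite[Thm.~1.1]{HB4}. These proofs go through case analyses that grow
quickly with the rank. Here we prove finiteness theorems, and hence degree bounds, by an argument that works in every rank.

\paragraph{Setting.} Let $d\in\Z_{>0}^r$ and $D=\diag(d)$. Let $A$ be a rational matrix with $AD$ symmetric and
positive definite, and let $B\in\Q^r$. Put
\[
F(q)=\sum_{n\in\Z_{\ge0}^r}\frac{q^{Q(n)}}{\prod_i(q^{d_i};q^{d_i})_{n_i}},\qquad Q(n)=\tfrac12n^\T ADn+B^\T n .
\]
For $x\in(0,1)^r$ we always write $u_i=-\log x_i$ and $v_i=-\log(1-x_i)$. The \emph{Nahm point} is the unique
$x\in(0,1)^r$ with $Au=v$. It is algebraic, and we put $K=\Q(x_1,\dots,x_r)$. The \emph{growth rate} is
\[
\Lambda=\sum_id_i^{-1}\Bigl(\frac{\pi^2}6-L(x_i)\Bigr),\qquad L(x)=\Li_2(x)+\tfrac12\log x\log(1-x).
\]

\paragraph{Modularity.} Write $\e(t)=e^{2\pi it}$ and $q^t=\e(t\tau)$. As in \cite{HB1}, a triple $(A,B,c)$ with $c\in\Q$ is
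\emph{modular} if $f(\tau)=q^cF(q)$ is meromorphic at the cusps and invariant, up to a multiplier of finite order, under a
subgroup of finite index in $\mathrm{SL}_2(\Z)$. For symmetric $A$, Nahm's torsion condition requires every complex solution of
the Nahm equations to give a torsion element of the Bloch group. It implies
\begin{equation}\label{eq:V}\tag{V}
\sum_i\mathcal D(e^{z_i})=0\quad\text{for every $z\in\C^r$ with $1-e^{z_i}=e^{(Az)_i}$ for all $i$},
\end{equation}
where $\mathcal D(x)=\Im\Li_2(x)+\log|x|\arg(1-x)$ is the Bloch--Wigner function.

\begin{theorem}[main]\label{thm:main}
Fix the rank $r$ and the symmetrizer $d$.
\begin{enumerate}
\item[(a)] For every real $M$, the modular triples with $c\le M$ have only finitely many Nahm points. In particular
$[K:\Q]\le C(r,d,M)$. The same holds for the modular triples with $|B|\le M$.
\item[(b)] Let $d=(1,\dots,1)$. The modular triples whose matrix satisfies \eqref{eq:V} have only finitely many Nahm
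points. In particular $[K:\Q]\le C(r)$.
\end{enumerate}
\end{theorem}

The first step of the proof needs neither hypothesis.

\begin{theorem}\label{thm:compact}
Fix $r$ and $d$, and consider all modular triples.
\begin{enumerate}
\item[(a)] Their Nahm points lie in a compact subset of $(0,1)^r$.
\item[(b)] Their growth rates form a finite set.
\item[(c)] Only finitely many of their matrices have nonnegative integer entries.
\end{enumerate}
\end{theorem}

\paragraph{Scope.} Theorem~\ref{thm:main}(a) restricts neither the size of $A$ nor any denominator. Since the Nahm point
depends only on $A$, it is enough that one modular triple with matrix $A$ has $c\le M$. Already the class $c\le0$ contains
infinitely many matrices in rank two \cite{Z,VZ}.

The bound of \cite{HB1} is uniform in $d$. We show in Section~\ref{sec:families} that this fails in every rank $r\ge3$,
even for $B=0$ and $c<0$. Thus a degree bound depending on the rank alone exists for symmetrizable sums exactly when
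$r\le2$. We also give symmetric modular sums of rank $2t+1$ and degree $2^{t+1}$.

The statement one would most like is Theorem~\ref{thm:main}(a) with no bound on $c$. We do not prove it.
The bound on $c$ is used once, in Corollary~\ref{cor:theta}, to control the amplitudes of complex saddles that could cancel
one another. The constants in Theorem~\ref{thm:main} come from a compactness argument and are not explicit.

\paragraph{Equal steps.} The following device of Vlasenko and Zwegers \cite[\S4]{VZ} reduces both theorems to symmetric matrices.

\begin{lemma}\label{lem:red}
Let $\bar d=\operatorname{lcm}(d_1,\dots,d_r)$ and $r_i=\bar d/d_i$. Then $F(q)=\widetilde F(q^{\bar d})$ for a symmetric Nahm sum
$\widetilde F$ of rank $\sum r_i$, whose Nahm point consists of the $x_i$, each repeated $r_i$ times. Its linear term is
bounded in terms of $d$ and $|B|$.
\end{lemma}
\begin{proof}
Put $z=q^{d_i}$. Expanding $(-t;z)_\infty=\prod_{0\le j<r_i}(-tz^j;z^{r_i})_\infty$ in $t$ gives
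\[
\frac{z^{\binom{n_i}2}}{(z;z)_{n_i}}=\sum_{\sum_jn_{ij}=n_i}\ \prod_{0\le j<r_i}\frac{z^{r_i\binom{n_{ij}}2+jn_{ij}}}{(q^{\bar d};q^{\bar d})_{n_{ij}}}.
\]
After substitution in $F$, the exponent of $q^{\bar d}$ has quadratic part
\[
\frac1{2\bar d}\,n^\T ADn+\frac1{2\bar d}\sum_id_i\Bigl(r_i\sum_jn_{ij}^2-n_i^2\Bigr),\qquad n_i=\sum_jn_{ij}.
\]
The second term is nonnegative and vanishes exactly when $n_{ij}$ is independent of $j$. So the form is positive
definite. At the vector $n_{ij}=u_i$ we have $Dn=\bar du$, and the gradient has entries $(Au)_i=v_i$.
\end{proof}

The substitution preserves modularity and replaces $c,\Lambda$ by $c/\bar d,\bar d\Lambda$. \emph{From now until the end of
Section~\ref{sec:proof} we take $d=(1,\dots,1)$.}

\paragraph{Radial expansion.} Put $X_i=x_i/(1-x_i)$, $X=\diag(X_i)$ and $G=(A+X)^{-1}$. Define integer polynomials $P_n$
and rational numbers $b_k$ by $P_n(X_i)=\sum_{m\ge1}m^nx_i^m$ and $t/(e^t-1)=\sum_kb_kt^k$. Let $\xi$ be a centred Gaussian
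vector with covariance $\eps G$, and define formally
\begin{equation}\label{eq:formal}
\sum_{j\ge1}\lambda_j\eps^j=\log\EE\exp\Bigl(B^\T\xi-\sum_i\sum_{2k+l\ge3}b_k\eps^{k-1}P_{k+l-2}(X_i)\frac{\xi_i^l}{l!}\Bigr).
\end{equation}
Each $\lambda_j$ is a polynomial over $\Q$ in the entries of $B$, $X$ and $G$. By \cite[\S2]{VZ} or \cite[Thm.~2.1]{Miz},
at the Nahm point
$\log F(e^{-\eps})\sim\Lambda/\eps+\mathrm{const}-r\eps/24+\sum_j\lambda_j\eps^j$. For a modular triple it follows
\cite[\S3]{VZ} that
\begin{equation}\label{eq:radial}
\lambda_1=c+\frac r{24},\qquad\lambda_j=0\quad(j\ge2).
\end{equation}

These equations cannot bound the degree beyond rank two. For $Q=n^2+kl+(k-l+n/m)^2$, the sum over $k$ and $l$ is a theta
series divided by $(q;q)_\infty$, and its dependence on $n$ is exponentially small as $q\to1$. So \eqref{eq:radial} holds for every
integer $m\ge1$, with the same $c$, while $K$ contains the $m$-th root of the golden ratio. This family is studied in \cite{HB4}.

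\paragraph{Outline of the proof.}
\begin{enumerate}
\item Compute $p\lambda_{p-2}$ and $p\lambda_{p-1}$ modulo a prime $p$, with $A$, $B$ and $X$ as indeterminates
(Section~\ref{sec:cong}).
\item Apply the second congruence along a curve on which all $\lambda_j$, $j\ge2$, vanish. A pole of $G$ would produce a
positive constant that tends to zero. This keeps Nahm points away from the boundary (Section~\ref{sec:pole}).
\item Deduce from the first congruence that $\Lambda$ takes finitely many values (Section~\ref{sec:growth}).
\item Show that the complex saddles near the Nahm point with nonreal critical values must cancel. For bounded $c$, this says
that certain theta series are nearly invariant under translation along $u$ (Section~\ref{sec:saddles}).
\item Conclude that an infinite sequence of distinct Nahm points would give infinitely many growth rates
(Section~\ref{sec:proof}).
\end{enumerate}
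No step uses machine computation.

\paragraph{Relation to earlier work.} Reducing the radial coefficients modulo large primes is not a new idea.
Section~2.4 of \cite{HB4} describes earlier work in which a congruence for the gradient gives a Hessian identity along curves,
with $A$ and $B$ fixed. Section~\ref{sec:growth} is a version of that argument with $A$ and $B$ varying. The $p$-adic
structure behind such congruences is developed in \cite{GSWZ}. Pole-order arguments on the radial locus appear in low rank in
\cite{HB1,HB4}. Fang \cite{Fang} combines \eqref{eq:V} with the geometry of the lattice $\{n\in\Z^2:An\in\Z^2\}$ to classify
the rank-two matrices satisfying \eqref{eq:V}, and the same lattice appears in our proof of Theorem~\ref{thm:main}(b).
The examples of Section~\ref{sec:families} extend the rank-three family just mentioned. The ingredients we have not seen
elsewhere are the second congruence, its use at the boundary, and the comparison of theta series.

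\section{Two congruences for the radial coefficients}\label{sec:cong}
Let $p\ge7$ be prime. We work in the ring $\F_p[A,B,X,\det(A+X)^{-1}]$. A prime on a vector or matrix denotes the
entrywise $p$-th power, so that $G'=(A'+X')^{-1}$. Define vectors $\alpha$ and $g$ by
\[
\alpha_i=P_{p-2}(X_i),\qquad g_i=\sum_jG_{ij}\Bigl(B_j+\tfrac12X_j-\tfrac12P_1(X_j)G_{jj}\Bigr).
\]
Let $\li(x)=\sum_{m=1}^{p-1}x^m/m$ be the truncated logarithm. Comparison of power series in $x_i$ gives, modulo $p$,
\begin{equation}\label{eq:P}
P_{p-1}(X_i)=P_{2p-2}(X_i)=X_i-X_i^p,\qquad P_p=P_1,\qquad\alpha_i=(1+X_i^p)\li(x_i).
\end{equation}
Also $\li(1-x)=\li(x)$, because $\li(x)$ is the reduction of $(1-x^p-(1-x)^p)/p$.

\begin{proposition}\label{prop:cong}
The polynomials $p\lambda_{p-2}$ and $p\lambda_{p-1}$ have $p$-integral coefficients, and modulo $p$
\begin{align}
-p\lambda_{p-2}&=\sum_iP_{p-3}(X_i)+\tfrac12\alpha^\T G'\alpha,\label{eq:c1}\\
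-p\lambda_{p-1}&=\tfrac12\tr\bigl(G(A'-A)G'(X-X')\bigr)+\alpha^\T G'\bigl((A'-A)g+B-B'\bigr).\label{eq:c2}
\end{align}
\end{proposition}
\begin{proof}
\emph{The graph expansion.} Consider finite graphs, with loops and multiple edges allowed, whose vertices carry integer
labels $k\ge0$. A vertex of label $k$ and valence $l$ is \emph{stable} if $2k+l\ge3$. The \emph{order} of a graph is
\[
\#\{\text{edges}\}-\#\{\text{vertices}\}+\sum k=\tfrac12\sum(2k+l-2).
\]
By Wick's theorem applied to \eqref{eq:formal}, $\lambda_j$ is the sum of $w(\Gamma)/|\mathrm{Aut}\,\Gamma|$ over the connected
graphs $\Gamma$ of order $j$ with all vertices stable. Automorphisms act on half-edges. To form $w(\Gamma)$, assign an index
$i\in\{1,\dots,r\}$ to each vertex, take a factor $G_{ii'}$ for each edge and a factor $-b_kP_{k+l-2}(X_i)$ for each vertex, and
sum over the assignments. The one exception is a \emph{leaf}, $(k,l)=(1,1)$, whose factor is $B_i+\frac12X_i$.

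A connected graph has order at least $-1$, with equality only for a tree with all labels $0$. Suppose that all vertices of
a connected graph except possibly one, $o$, are stable. If the order is $-1$, the graph is $o$ alone. If the order is $0$,
then $\sum(2k+l-2)=0$. So the graph is $o$ alone with label $1$, or it is $o$ with label $0$ carrying one \emph{appendage}.
An appendage is a loop, an edge to a leaf, or an edge to a \emph{tadpole} (a vertex of label $0$ with one loop).

Let $j\in\{p-2,p-1\}$, so that all labels are at most $p$. The numbers $b_k$ are $p$-integral for $k\le p-2$, $b_p=0$, and
$pb_{p-1}\equiv1$ by the theorems of von Staudt--Clausen and Wilson. Hence a graph matters only if it has a vertex of label
$p-1$ or an automorphism of order $p$. In the first case, lower that label to $0$. The preceding paragraph shows that
the graph is a single vertex when $j=p-2$, and a vertex with one appendage when $j=p-1$.

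\emph{Graphs with an automorphism of order $p$.} Let the fixed subgraph $\Gamma_0$ have order $j_0$ and $n_0$ components.
Let $a$ be the number of orbits of moved half-edges at fixed vertices, and call the vertices carrying them \emph{marked}. Then
\[
j=j_0+p\kappa,\qquad2\kappa=a+\sum(2k+l-2),
\]
where $\kappa\in\Z$ and the sum runs over the orbits of moved vertices. Since $p\nmid j$, the graph $\Gamma_0$ is nonempty.
Each of its components has a marked vertex, and its unmarked vertices are stable in $\Gamma_0$. Thus
$-j_0\le n_0\le a\le2\kappa$ and $j\ge(p-2)\kappa$, which forces $\kappa=1$. In particular $a\le2$, and no vertex moves if $a=2$.

Call two vertices joined by $n$ edges an \emph{$n$-bundle}. If $j=p-2$, then $j_0=-2$ and $n_0=a=2$, so $\Gamma$ is a
$p$-bundle with labels $0$. It has $2\,p!$ automorphisms. As $p/p!\equiv-1$, this graph and the single vertex give \eqref{eq:c1}.

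If $j=p-1$, then $j_0=-1$ and there are three cases.
\begin{itemize}
\item $n_0=a=2$. The components have orders $-1$ and $0$. So $\Gamma$ is a $p$-bundle, one end of which has label $1$ or
carries an appendage.
\item $n_0=1$, $a=2$. The tree $\Gamma_0$ has at most two marked vertices, so it is an edge or a vertex. Then $\Gamma$ is a
$(p+1)$-bundle or a vertex with $p$ loops.
\item $n_0=a=1$. Now $\Gamma_0$ is a vertex, joined to one orbit of vertices with $(k,l)=(1,1)$ or $(0,3)$. So $\Gamma$ is a
star of $p$ leaves, a star of $p$ tadpoles, or a wheel with $p$ spokes.
\end{itemize}

\emph{Summation.} Put $Z=X-X'$ and $\nu=G'\alpha$, and let $T_i=G\diag_j(-P_1(X_j)G_{ij})$. At a vertex with index $i$, the leaf
and the tadpole appendages together contribute $g_i$, and a loop contributes $\frac12G_{ii}$. By \eqref{eq:P} the terms of
$-p\lambda_{p-1}$ are as follows.
\begin{center}\small
\begin{tabular}{lll}
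\toprule
graph & automorphisms (apart from an appendage) & contribution\\
\midrule
label $p-1$ with appendage & $1$ & $\frac12\tr(GZ)+\alpha^\T g$\\[2pt]
$p$-bundle with appendage & $p!$ & $\sum_i\nu_i\bigl(\frac12G_{ii}P_1(X_i)+Z_ig_i\bigr)$\\[2pt]
$p$-bundle with a label $1$ & $p!$ & $-\frac12\sum_i\nu_iZ_i$\\[2pt]
$(p+1)$-bundle & $2(p+1)!$ & $\frac12\tr(GZG'Z)$\\[2pt]
vertex with $p$ loops & $2^pp!$ & $-\frac12\tr(G'Z)$\\[2pt]
star of leaves & $p!$ & $-\sum_i\nu_i\bigl(B_i'+\frac12X_i'\bigr)$\\[2pt]
star of tadpoles & $2^pp!$ & $-\frac12\sum_i\alpha_i(\tr T_i)^p$\\[2pt]
wheel & $2p$ & $\frac12\sum_i\alpha_i\tr(T_i^p)$\\
\bottomrule
\end{tabular}
\end{center}
The last two rows cancel. The other traces add up to the first term of \eqref{eq:c2}, because $G+GZG'-G'=G(A'-A)G'$. Finally
\[
\alpha^\T g+\nu^\T Zg=\nu^\T(A'+X)g=\nu^\T(A'-A)g+\sum_i\nu_i\bigl(B_i+\tfrac12X_i-\tfrac12P_1(X_i)G_{ii}\bigr),
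\]
and adding the remaining entries gives the second term of \eqref{eq:c2}.
\end{proof}

\section{Poles along the radial locus}\label{sec:pole}
Let $\mathcal S$ be the set of real $(A,B,x)$ with $A$ symmetric positive definite, $x\in(0,1)^r$, and $\lambda_j=0$ for all
$j\ge2$. We do not impose the Nahm equations. By Hilbert's basis theorem $\mathcal S$ is semialgebraic over $\Q$. By
\eqref{eq:radial}, a modular triple and its Nahm point give a point of $\mathcal S$ with algebraic coordinates.

\subsection{Arcs and their reductions}
An \emph{arc} is a map $s\mapsto(A,B,x)\in\mathcal S$, defined for small $s>0$, whose entries are convergent real Laurent series
algebraic over $\Q(s)$. A germ of semialgebraic curve in $\mathcal S$ defined over the real algebraic numbers is given by
Puiseux series, so it becomes an arc after a substitution $s\mapsto s^n$. (See \cite{BCR} for the semialgebraic facts we use.)
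A dot denotes $d/ds$.

By Eisenstein's theorem, the coefficients of the entries of an arc, and those of $1/x_i$, $1/(1-x_i)$ and $1/\det(A+X)$, lie in
one number field and are integral outside a finite set of primes. This field has infinitely many primes of degree one.
Modulo such a prime, outside the finite set, the arc has entries in $\F_p((s))$, where $h'(s)=h(s^p)$, and the right sides of
\eqref{eq:c1} and \eqref{eq:c2} vanish. An algebraic number that vanishes modulo infinitely many primes is zero, so we can
return to characteristic zero one coefficient at a time.

We need the linear case of a theorem of Ostrowski \cite{Ost}.

\begin{lemma}\label{lem:logs}
Along an arc, let $L_1,\dots,L_n$ be real linear combinations of $1$, the $u_i$ and the $v_i$, with linearly independent
derivatives. Then $1,L_1,\dots,L_n$ are linearly independent over the algebraic functions of $s$.
\end{lemma}
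\begin{proof}
Take a nontrivial relation involving as few $L_a$ as possible, say $L_1+\sum_{a>1}h_aL_a=h_0$. Its derivative involves fewer
$L_a$, so the $h_a$ with $a>1$ are constant. Then $dh_0$ has at most simple poles on a compact Riemann surface, so $h_0$ is
constant. This contradicts the independence of the derivatives.
\end{proof}

\subsection{The pole-order argument}
Put $N=GX$ and $H=X-XGX$. Then $GA=I-N$ and $H=XGA=AGX=(A^{-1}+X^{-1})^{-1}$. In the order of quadratic forms,
\begin{equation}\label{eq:ineq}
0<G<X^{-1},\qquad0<H<X,\qquad\text{and hence}\qquad0\le N_{ij}N_{ji}=G_{ij}^2X_iX_j\le1 .
\end{equation}

\begin{proposition}\label{prop:bounded}
The matrices $G$, $H$ and $N$ are bounded on $\mathcal S$.
\end{proposition}
\begin{proof}
If not, curve selection gives an arc on which the largest pole order $\mu$ of their entries is positive. Let $G_0,H_0,N_0$ be
the values of $s^\mu G,s^\mu H,s^\mu N$ at $s=0$. They are not all zero, and $G_0,H_0$ are positive semidefinite. Put
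\[
\Theta(s)=\tr(HG_0)+\tr(GH_0)+2\tr(NN_0).
\]

\emph{$\Theta$ is positive and tends to zero.} By \eqref{eq:ineq}, row $i$ of $G_0$ vanishes unless $x_i(0)=0$. So
$0\le\tr(HG_0)\le\sum_iX_i(G_0)_{ii}\to0$, and the first inequality is strict if $G_0\ne0$. Likewise row $i$ of $H_0$ vanishes
unless $x_i(0)=1$, and $0\le\tr(GH_0)\to0$, with strict inequality if $H_0\ne0$. If $(N_0)_{ij}\ne0$, then for small $s$ the
entry $N_{ji}=N_{ij}X_i/X_j$ has the sign of $(N_0)_{ij}$, and it tends to zero by \eqref{eq:ineq}. Hence $\Theta>0$ for small
$s$, and $\Theta\to0$.

\emph{$\Theta$ is constant.} Write $\li(x)$ for the vector $(\li(x_i))$, so that $\alpha=(I+X')\li(x)$. Expanding
\eqref{eq:c2} on the reduced arc gives
\begin{equation}\label{eq:expanded}
\tfrac12\tr(N+N'-2NN'-GH'-HG')+\li(x)^\T y=\li(x)^\T\beta',
\end{equation}
where
\[
y=(I-N'+H')g-(G'+N'^\T)(Ag-B),\qquad\beta=(G+N^\T)B .
\]
We multiply \eqref{eq:expanded} by $s^{p\mu}$. Below, $C$ is independent of $p$. Since $s^{p\mu}G'=G_0+O(s^p)$, and similarly for
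$H'$ and $N'$, the trace term becomes $\frac12\tr N_0-\frac12\Theta+O(s^{p-C})$. Also
\[
s^{p\mu}y=y_0+O(s^{p-C}),\qquad y_0=(H_0-N_0)g-(G_0+N_0^\T)(Ag-B).
\]
We have $I-N+H=(I+X^{-1})H$ and $G+N^\T=(I+X)G$. So the $i$-th entry of $y_0$ vanishes when $0<x_i(0)<1$. Define $\ell_i$ to be
$v_i$ if $x_i(0)=0$, $u_i$ if $x_i(0)=1$, and $0$ otherwise. In the first two cases $\ell_i$ is a power series without
constant term, and it agrees with $\li(x_i)=\li(1-x_i)$ in degrees below $p$. Thus the left side of \eqref{eq:expanded} becomes
$\frac12\tr N_0-\frac12\Theta+\ell^\T y_0$ in degrees below $p-C$.

Now differentiate. The series $s^{p\mu}\beta'$ has derivative zero, and $\frac d{ds}\li(x_i)=(1-x_i^p)\dot v_i+x_i^p\dot u_i$.
So in degrees below $p-C$,
\begin{equation}\label{eq:blocks}
\frac d{ds}\Bigl(-\tfrac12\Theta+\ell^\T y_0\Bigr)\equiv\sum_js^{pj}\omega_j,\qquad
\omega_j=\sum_i(\gamma_{ij}\dot v_i+\delta_{ij}\dot u_i),
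\end{equation}
where $\gamma_{ij}$ and $\delta_{ij}$ are the coefficients of $s^{j-\mu}$ in $(1-x_i)\beta_i$ and in $x_i\beta_i$. The $\omega_j$ are
defined in characteristic zero, do not depend on $p$, and have at most simple poles. Suppose that the least $j$ with
$\omega_j\ne0$ is negative. The left side of \eqref{eq:blocks} has a pole of bounded order, so the leading coefficient of
$\omega_j$ vanishes modulo all large primes under consideration. This is impossible. Hence $\omega_j=0$ for $j<0$, and letting
$p$ grow gives, in characteristic zero,
\[
\frac d{ds}\Bigl(-\tfrac12\Theta+\ell^\T y_0\Bigr)=\omega_0 .
\]

Consider the real combinations of $1$, the $u_i$ and the $v_i$ whose expansions $k\log s+\sum_{n\ge0}a_ns^n$ have $a_0=0$. They form
a vector space on which $d/ds$ is injective, and it contains the $\ell_i$ and a primitive of $\omega_0$. Therefore $\Theta$
plus a constant is a combination of elements of this space with algebraic coefficients. Since $\Theta$ is algebraic,
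Lemma~\ref{lem:logs} shows that it is constant. This contradicts the first step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}(a) and (c)]
At a Nahm point, $Au=v$ gives
\begin{equation}\label{eq:unorm}
u^\T G^{-1}u=\sum_i\Bigl(u_iv_i+\frac{u_i^2}{e^{u_i}-1}\Bigr)\le2r,\qquad
v^\T H^{-1}v=\sum_i\Bigl(u_iv_i+\frac{v_i^2}{e^{v_i}-1}\Bigr)\le2r .
\end{equation}
By Proposition~\ref{prop:bounded}, $u$ and $v$ are bounded for modular triples. This is (a). If $A$ has nonnegative entries,
then $A_{ij}\le v_i/u_j$, and (c) follows. This last deduction from (a) is valid for every $d$.
\end{proof}

\section{Rigidity of the growth rate}\label{sec:growth}
\begin{proposition}\label{prop:rogers}
Suppose that an arc is given by power series and that its value at $s=0$ lies in $\mathcal S$. Then $\sum_iL(x_i)$ is constant
along it.
\end{proposition}
\begin{proof}
The derivative of $\sum_iL(x_i)$ is $\frac12(u^\T\dot v-v^\T\dot u)$, so we must show that this vanishes.

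Reduce the arc. Since $\dot v=-X\dot u$, \eqref{eq:P} gives $\dot\alpha=\dot v+X'\dot u$. The derivative of \eqref{eq:c1} is therefore
\[
0=-\alpha^\T\dot u+\alpha^\T G'\dot\alpha=\alpha^\T G'(\dot v-A'\dot u).
\]
Write $\bar A,\bar X,\bar G$ for the values at $s=0$, and put $\tilde u=u-u(0)$, $\tilde v=v-v(0)$. Modulo $s^p$ we may replace
$A',X',G'$ by $\bar A,\bar X,\bar G$. We obtain
\begin{equation}\label{eq:lin}
(\alpha_0+\tilde v+\bar X\tilde u)^\T\bar G\,(\dot v-\bar A\dot u)=0
\end{equation}
modulo $s^p$, with $\alpha_0=\alpha(0)\in\F_p^r$. The first $n$ coefficients of \eqref{eq:lin} form a linear system for
$\alpha_0$ over a real number field. It is solvable modulo infinitely many primes, hence solvable. As $n$ grows, the solution sets
form a decreasing chain of nonempty affine spaces. So \eqref{eq:lin} holds exactly for some real vector $\alpha_0$.

Let $T\subset\R^{2r}$ be the span of the vectors $(\dot u,\dot v)(s)$. Express $(\tilde u,\tilde v)$ in a basis of $T$ and apply
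Lemma~\ref{lem:logs} to \eqref{eq:lin}. For all $(a,b)$ and $(a_*,b_*)$ in $T$ this gives
\[
0=(b+\bar Xa)^\T\bar G(b_*-\bar Aa_*)=(b-\bar Aa)^\T\bar G(b_*-\bar Aa_*)-a^\T\bar Aa_*+a^\T b_* .
\]
The first two terms on the right are symmetric in the two vectors. Hence $a^\T b_*=a_*^\T b$.

On the compact Riemann surface of the arc, attach to each point the vector of orders $(a,b)=(\ord x_i,\ord(1-x_i))_i$. These
vectors span $T$. Indeed, they are the residues of $-(du,dv)$, so they lie in $T$. Conversely, an integer vector orthogonal to
all of them defines a monomial in the $x_i$ and $1-x_i$ without zeros or poles. This monomial is constant, so the vector is
orthogonal to $T$.

For such a vector of orders, $b^\T\dot u=a^\T\dot v$ by the symmetry just proved. So $\prod_i(1-x_i)^{a_i}x_i^{-b_i}$ is a positive
constant. At the point in question each factor takes the value $\pm1$, as one sees separately for $x_i=0,1,\infty$ and for the
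other values. The constant is therefore $1$, that is, $b^\T u=a^\T v$. By linearity this holds for all $(a,b)\in T$, and in
particular for $(\dot u,\dot v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}(b)]
The set $\mathcal S$ has finitely many connected components. Two points with algebraic coordinates in one component are joined
by a continuous semialgebraic path defined over the real algebraic numbers. The path is analytic outside a finite set, and
Proposition~\ref{prop:rogers} applies near each rational parameter outside that set. So the two points have the same value
of $\sum_iL(x_i)$.
\end{proof}

\section{Cancellation of complex saddles}\label{sec:saddles}
Fix a modular triple. A constant is \emph{uniform} if it depends only on $r$. Put
\[
R=G^{1/2},\qquad\|n\|^2=n^\T(A+X)n=|R^{-1}n|^2,\qquad W(t)=\tfrac12t^\T At+\sum_i\Li_2(e^{-t_i}).
\]
The function $W$ is strictly convex on $[0,\infty)^r$. Its minimum is at $u$, and $W(u)=r\pi^2/6-\Lambda$. By
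Section~\ref{sec:pole}, $R$ is uniformly bounded and $u$ stays in a fixed compact subset of $(0,\infty)^r$. Hence
\[
S(\zeta)=W(u+R\zeta)-W(u)=\tfrac12\zeta^\T\zeta+O(|\zeta|^3)
\]
is holomorphic on a complex ball of uniform radius, with a uniform error term, however large $A$ may be.

For small $\nu$ let $\zeta(\nu)=i\nu+O(|\nu|^2)$ be the critical point of $i\nu^\T\zeta-S(\zeta)$. With $\zeta=\zeta(\nu)$, put
\begin{align*}
V(\nu)&=i\nu^\T\zeta-S(\zeta)=-\tfrac12\nu^\T\nu+O(|\nu|^3),\\
a(\nu)&=e^{-B^\T R\zeta}\,\bigl(\det\nabla^2S(\zeta)\bigr)^{-1/2}\prod_i\Bigl(\frac{1-x_i}{1-e^{-(u+R\zeta)_i}}\Bigr)^{1/2},\qquad a(0)=1 .
\end{align*}
For $m\in\Q^r$ put $\nu_m=2\pi Rm$. When $\nu_m$ is small, the \emph{critical value} of $m$ is
\[
E(m)=2\pi i\,m^\T u+V(\nu_m).
\]
For $h\in\Z$ the function $\chi_h(n)=\e(hQ(n))$ is periodic on $\Z^r$. Write
$\chi_h(n)=\sum_{m\in\Q^r/\Z^r}\hat\chi_h(m)\e(m^\T n)$. We regard $\hat\chi_h$ as a periodic function on $\Q^r$, supported on a
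lattice.

\subsection{Nonreal critical values}
\begin{proposition}\label{prop:cancel}
There are uniform $\rho_1,\delta>0$ with the following property. For every $h\in\Z$ and every nonreal $E$ with $\Re E>-\delta$,
\[
\sum_{|\nu_m|\le\rho_1,\ E(m)=E}\hat\chi_h(m)\,a(\nu_m)=0 .
\]
The radius $\rho_1$ may be taken as small as we please.
\end{proposition}
\begin{proof}
Call a function of $\eps\in(0,1]$ \emph{negligible} if it is $O(e^{-\delta/\eps})$ with $\delta>0$ uniform. Call it
\emph{Gevrey} if it has an asymptotic power series whose remainder after $n$ terms is $O(C^nn!\,\eps^n)$ for all $n\ge0$, with $C$
uniform. The implied constants may depend on the triple and on $h$, but not on $n$. Gevrey functions are closed under products
and exponentials, since $\sum_jj!(n-j)!\le3\,n!$. A Gevrey function with zero series is negligible: take $n$ near $1/(C\eps)$.

\emph{The summand.} Let $q=e^{-\eps}$ and $t=\eps n$. Then
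\[
\frac{q^{Q(n)}}{\prod_i(q;q)_{n_i}}=\frac{e^{-W(t)/\eps-B^\T t}}{(q;q)_\infty^r}\prod_i\varphi(e^{-t_i},\eps),\qquad
\log\varphi(z,\eps)=\sum_{j\ge1}\frac{z^j}j\Bigl(\frac1{j\eps}-\frac1{e^{j\eps}-1}\Bigr).
\]
The bracket lies between $0$ and $\min(\frac12,\frac1{j\eps})$, so $\varphi=O(\eps^{-1/2})$ for $0\le z\le1$. The bracket also
differs from the first $n$ terms of its Taylor series by $O(C^n(j\eps)^n)$, for all values of $j\eps>0$. So $\varphi$ is Gevrey,
uniformly on each disc $|z|\le z_0<1$, with leading term $(1-z)^{-1/2}$.

\emph{Poisson summation.} Write $t=u+R\zeta$ and fix a small uniform $\rho$. Let $\psi$ be a smooth cutoff on $\R^r$, equal to $1$
for $|\zeta|\le3\rho$ and supported in $|\zeta|\le4\rho$. By convexity $S(\zeta)\ge\rho|\zeta|$ whenever $|\zeta|\ge3\rho$ and
$t\in[0,\infty)^r$. So inserting $\psi$ in the sum costs a negligible relative error. Use
$(q;q)_\infty^{-1}=(\eps/2\pi)^{1/2}e^{\pi^2/6\eps-\eps/24}(1+O(e^{-4\pi^2/\eps}))$ and apply Poisson summation. With the constant
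$\omega=\e(hc)e^{-B^\T u}\det R\prod_i(1-x_i)^{-1/2}$ we obtain, up to a negligible term,
\begin{equation}\label{eq:poisson}
\omega^{-1}e^{-\Lambda/\eps}f\Bigl(h+\frac{i\eps}{2\pi}\Bigr)=\sum_m\hat\chi_h(m)\,e^{2\pi im^\T u/\eps}J(\nu_m).
\end{equation}
Here
\begin{gather*}
J(\nu)=(2\pi\eps)^{-r/2}\int_{\R^r}\psi(\zeta)\,\Phi(\zeta,\eps)\,e^{(i\nu^\T\zeta-S(\zeta))/\eps}\,d\zeta,\\
\Phi(\zeta,\eps)=e^{-(c+r/24)\eps-B^\T R\zeta}\prod_i(1-x_i)^{1/2}\varphi\bigl(e^{-(u+R\zeta)_i},\eps\bigr).
\end{gather*}
The amplitude $\Phi$ is holomorphic in $\zeta$ and Gevrey in $\eps$. Let $\psi_1$ be a cutoff with values in $[0,1]$, equal to $1$ for
$|\zeta|\le\rho$ and supported in $|\zeta|\le2\rho$. For small $\zeta_0\in\C^r$ we may deform the contour to
$\zeta+\psi_1(\zeta)\zeta_0$. Choose a uniform $\rho_1$ much smaller than $\rho$.

\emph{Large frequencies.} For $|\nu|>\rho_1$ take $\zeta_0=i\rho_1\nu/(2|\nu|)$. We have
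$\Re S(\zeta)\ge\frac13|\Re\zeta|^2-|\Im\zeta|^2$ near $0$. So on the new contour the real part of the phase is at most
$-\frac14\rho_1^2\psi_1-\frac13|\zeta|^2$, which is below a negative uniform constant. Thus $J(\nu)$ is negligible, with a bound
independent of $\nu$. Integration by parts also gives $J(\nu)=O(\eps^{-r/2}|\nu|^{-2r-2})$. The geometric mean of the two bounds
shows that the terms of \eqref{eq:poisson} with $|\nu_m|>\rho_1$ have a negligible sum.

\emph{Small frequencies.} For $|\nu|\le\rho_1$ take $\zeta_0=\zeta(\nu)$. The part of the contour with $|\zeta|\ge\rho$ is
negligible. To the rest we apply analytic stationary phase (cf.\ \cite[\S2]{Sj}). The holomorphic Morse lemma, on a ball of
uniform radius, turns the phase into $V(\nu)-\frac12\eta^\T\eta$ by a change of variables with derivative close to the identity.
The contour becomes a graph of small slope through $\eta=0$, and it can be replaced by a real ball at negligible cost.
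For a bounded holomorphic amplitude $b(\eta)$, Cauchy's estimates show that the normalized Gaussian integral has the expansion
$\sum_j\eps^j\Delta^jb(0)/(2^jj!)$, with remainder $O(C^nn!\,\eps^n\sup|b|)$. Applying this to the terms and the remainder of the
expansion of $\Phi$ gives
\[
J(\nu)=e^{V(\nu)/\eps}g_\nu(\eps)+\text{negligible},\qquad g_\nu\text{ Gevrey with leading term }a(\nu).
\]

\emph{Comparison.} By the expansion of $f$ at the cusp $h$, the left side of \eqref{eq:poisson} is a finite combination of
exponentials $e^{E/\eps}$ with \emph{real} $E$, plus $O(e^{-1/\eps})$. Subtracting it and collecting equal exponents shows that a
finite sum $\sum_Ee^{E/\eps}g^E(\eps)$, with Gevrey coefficients, is negligible. Since $\Re V\le0$, the terms for which $g^E$ has
zero series are negligible, and we discard them. What remains is $O(e^{-\delta/\eps})$ with $\delta$ uniform.

Suppose that a remaining $E$ has $\Re E>-\delta$. Take the largest real part, and then the lowest power of $\eps$ that occurs
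with it. This gives a nonzero finite sum $\sum c_Ee^{i\Im E/\eps}$ tending to zero with $\eps$, which is impossible.
So $g^E$ has zero series whenever $\Re E>-\delta$. For nonreal $E$, its leading term is the sum in the statement.
\end{proof}

\subsection{Theta series}
We use the following packing bound. For any lattice $\Gamma\subset\R^r$ and any $t\in\R^r$,
\begin{equation}\label{eq:pack}
\sum_{n\in\Gamma}(1+|n-t|)^{-r-1}\le C_r\sum_{n\in\Gamma}e^{-|n|^2/2}.
\end{equation}
It holds because a cube of diameter $1$ contains no more lattice points than the closed unit ball about the origin. Put
\[
\vartheta(\chi;w,t)=\sum_{n\in\Z^r}\chi(n)\,e^{-\|n-t\|^2/2w}.
\]

\begin{corollary}\label{cor:theta}
For every $M$ there is a function $\eta(w)$, depending only on $r$ and $M$ and tending to zero as $w\to\infty$, with the following
property. For every modular triple with $c\le M$ or $|B|\le M$, and every $h\in\Z$,
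\begin{equation}\label{eq:theta}
\bigl|\vartheta(\chi_h;w,wu)-\vartheta(\chi_h;w,0)\bigr|\le\eta(w)\,\vartheta(1;w,0).
\end{equation}
\end{corollary}
\begin{proof}
The only graphs of order $1$ that involve $B$ are a leaf joined to a leaf or to a tadpole. As $G$ and $X$ are bounded,
\eqref{eq:radial} gives $c=\frac12|RB|^2+O(|RB|+1)$. Under either hypothesis, $|RB|$ is therefore bounded in terms of $r$ and $M$.
So is the holomorphic function $a(\nu)$, on a complex ball of uniform radius.

We may assume that $\Re V(\nu)\le-\frac14|\nu|^2$ for real $|\nu|\le\rho_1$, and that $\delta\le\rho_1^2/16$. Let $\phi$ be a smooth
function on $\R$, equal to $1$ near $0$ and vanishing on $(-\infty,-\delta]$. For $\theta\in\R^r$ and $\nu=\theta/\sqrt w$ put
\[
\Psi_y(\theta)=a(\nu)\,\phi(\Re V(\nu))\,e^{w\Re V(\nu)+iy\Im V(\nu)}
\]
if $|\nu|\le\rho_1$, and $\Psi_y(\theta)=0$ otherwise. This function is smooth. By Proposition~\ref{prop:cancel}, the sum
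\[
\sum_m\hat\chi_h(m)\,\e(y\,m^\T u)\,\Psi_y(\sqrt w\,\nu_m)
=\sum_{|\nu_m|\le\rho_1}\hat\chi_h(m)\,a(\nu_m)\,\phi(\Re E(m))\,e^{w\Re E(m)+iy\Im E(m)}
\]
does not depend on $y$. By Poisson summation it is a positive multiple, independent of $y$, of
\[
\sum_{n\in\Z^r}\chi_h(n)\,\widehat\Psi_y\Bigl(\frac{R^{-1}(n-yu)}{\sqrt w}\Bigr),\qquad
\widehat\Psi_y(\xi)=(2\pi)^{-r/2}\int\Psi_y(\theta)e^{-i\theta^\T\xi}\,d\theta .
\]
For $0\le y\le w$ the exponent in $\Psi_y$ is $-\frac12|\theta|^2+O(|\theta|^3/\sqrt w)$, with corresponding bounds on its
derivatives, and its real part is at most $-\frac14|\theta|^2$. So $\Psi_y\to e^{-|\theta|^2/2}$ in the Schwartz topology as
$w\to\infty$, at a rate depending only on $r$ and $M$. Hence
$|\widehat\Psi_y(\xi)-e^{-|\xi|^2/2}|\le o(1)(1+|\xi|)^{-r-1}$. Compare $y=0$ with $y=w$, and apply \eqref{eq:pack} to the lattice
$w^{-1/2}R^{-1}\Z^r$.
\end{proof}

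\section{The limit lattice: proof of Theorem~\ref{thm:main}}\label{sec:proof}
Suppose that $(A_k,B_k,c_k)$, $k\ge1$, are modular triples with pairwise distinct Nahm points. We write $u_k$, $Q_k$, $W_k$ and
$\|\cdot\|_k$ for the associated objects. Fix a nonprincipal ultrafilter on the indices; limits in $k$ and the words ``almost
all'' refer to it. Put
\[
u_\infty=\lim u_k\in(0,\infty)^r,\qquad\mathcal N=\{n\in\Z^r:\lim\|n\|_k<\infty\}.
\]
Then $\mathcal N$ is a subgroup of $\Z^r$. We have $|t|\le C\|t\|_k$ on $\R^r$, and $\|u_k\|_k^2\le2r$ by \eqref{eq:unorm}.
On $\R\mathcal N$ the norms $\|\cdot\|_k$ converge to a Euclidean norm $\|\cdot\|_\infty$.

\begin{lemma}\label{lem:limit}
Let $\Gamma_k\subseteq\Z^r$ be subgroups of finite index. Suppose that for every large $w$ and every $k$,
\begin{equation}\label{eq:half}
\sum_{n\in\Gamma_k}e^{-\|n-wu_k\|_k^2/2w}\ge\frac12\sum_{n\in\Gamma_k}e^{-\|n\|_k^2/2w}.
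\end{equation}
Let $\mathcal N_0$ consist of the $n\in\mathcal N$ that lie in almost all $\Gamma_k$. Then
\begin{enumerate}
\item[(i)] $u_\infty\in\R\mathcal N_0$ and $\lim\|u_k-u_\infty\|_k=0$;
\item[(ii)] the numbers $u_\infty^\T A_ku_\infty$ are not equal to one constant for almost all $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:pack} there is a uniform $C$ such that the terms with $\|n-wu_k\|_k>C\sqrt w$ add up to less than the right side of
\eqref{eq:half}. So some $n\in\Gamma_k$ has $\|n/w-u_k\|_k\le C/\sqrt w$. For fixed $w$ these integer vectors are bounded, so one
vector $n$ serves for almost all $k$. It lies in $\mathcal N_0$, and $|n/w-u_\infty|=O(w^{-1/2})$. Letting $w$ grow gives
$u_\infty\in\R\mathcal N_0$. Moreover
\[
\lim\|u_k-u_\infty\|_k\le C/\sqrt w+\|n/w-u_\infty\|_\infty=O(w^{-1/2}),
\]
which proves (i).

Suppose that (ii) fails. Then $W_k(u_\infty)$ is constant for almost all $k$. So is $W_k(u_k)$, by Theorem~\ref{thm:compact}(b).
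By (i) the difference tends to zero, so the two constants are equal. But $u_k$ is the only point where $W_k$ attains its minimum.
Hence $u_k=u_\infty$ for almost all $k$, although the $u_k$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Assume that all triples of the sequence have $c_k\le M$, or that all have $|B_k|\le M$. By \eqref{eq:theta} with $h=0$,
Lemma~\ref{lem:limit} applies with $\Gamma_k=\Z^r$. We will contradict its part (ii).

\emph{Limits of the characters.} Let $\mathcal P$ be the space of real polynomials on $\R\mathcal N$ of degree at most $2$ without
constant term. The functions $\e(P)$ on $\mathcal N$, with $P\in\mathcal P$, form a compact torus. The limits $\lim\e(h_kQ_k)$,
for all integer sequences $(h_k)$, form a subgroup of it. Let $\mathcal H$ be the closure of this subgroup. It has finitely many
components, and its Lie algebra $\mathfrak h$ is a rational subspace of $\mathcal P$.

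Let $\vartheta_\infty$ be the theta series formed with $\mathcal N$ and $\|\cdot\|_\infty$. For fixed $w$ we pass to the limit in
\eqref{eq:theta}, using Lemma~\ref{lem:limit}(i). The terms with $n\notin\mathcal N$ tend to zero, and all terms are dominated
by a fixed Gaussian. By continuity in $\chi$ we obtain
\begin{equation}\label{eq:thetainf}
\bigl|\vartheta_\infty(\chi;w,wu_\infty)-\vartheta_\infty(\chi;w,0)\bigr|\le\eta(w)\,\vartheta_\infty(1;w,0)\qquad(\chi\in\mathcal H).
\end{equation}

\emph{The common radical.} Let $P\in\mathfrak h$, with bilinear form $P(a,b)=P(a+b)-P(a)-P(b)$. Take $\chi=\e(w^{-3/2}P)$, which
lies in $\mathcal H$. For $n=yu_\infty+\sqrt w\,\xi$,
\[
w^{-3/2}P(n)=w^{-3/2}P(yu_\infty)+\frac yw\,P(u_\infty,\xi)+O\bigl(w^{-1/2}(1+|\xi|^2)\bigr).
\]
After division by $\vartheta_\infty(1;w,0)$, the two series in \eqref{eq:thetainf} are Riemann sums in $\xi$. As $w\to\infty$ the
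second tends to $1$. The absolute value of the first tends to $|\EE\,\e(P(u_\infty,\xi))|$, where $\xi$ is a nondegenerate Gaussian
vector in $\R\mathcal N$. This is less than $1$ unless $P(u_\infty,\cdot)=0$. So $u_\infty$ lies in the common radical $U$ of the
bilinear forms of $\mathfrak h$, which is a rational subspace of $\R\mathcal N$.

\emph{The form on $U$.} Let $a,b\in U\cap\mathcal N$. The character $\chi\mapsto\chi(a+b)/(\chi(a)\chi(b))$ of $\mathcal H$ is
trivial on the identity component, so it has finite order $n_0$. Thus $\lim\e(h_kn_0\,a^\T A_kb)=1$ for every integer sequence
$(h_k)$. Every real number outside $\Z$ has an integer multiple in $[\frac13,\frac23]+\Z$. Hence $n_0\,a^\T A_kb\in\Z$ for almost all
$k$. These integers are bounded for almost all $k$, since $a,b\in\mathcal N$, and so they are constant for almost all $k$.
Applying this to a basis of $U$ shows that $u_\infty^\T A_ku_\infty$ is constant for almost all $k$. This contradicts
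Lemma~\ref{lem:limit}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Consider first one modular triple satisfying \eqref{eq:V}. The lattice $\Gamma=\{n\in\Z^r:An\in\Z^r\}$ has dual
$\Gamma^\vee=\Z^r+A\Z^r$. Let $m=m_1+Am_2$ with $m_1,m_2\in\Z^r$ and $|\nu_m|\le\rho_1$. The point $t=u+R\zeta(\nu_m)$ satisfies
\[
At+\log(1-e^{-t})=2\pi im,\qquad E(m)=2\pi i\,m^\T t-W(t)+W(u).
\]
So $z=-t+2\pi im_2$ solves the equations in \eqref{eq:V}. Taking imaginary parts gives
\[
\Im E(m)=\sum_i\Bigl(\Re t_i\,\arg(1-e^{-t_i})-\Im\Li_2(e^{-t_i})\Bigr)=-\sum_i\mathcal D(e^{-t_i})=0 .
\]
As $\Im V(\nu)=O(|\nu|^3)$, it follows that $|m^\T u|\le C|\nu_m|^3$ with $C$ uniform. The same bound holds when $|\nu_m|>\rho_1$,
because $2\pi|m^\T u|\le|\nu_m|\,\|u\|$.

By Poisson summation, $\sum_{n\in\Gamma}e^{-\|n-yu\|^2/2w}$ is a positive multiple, independent of $y$, of
$\sum_{m\in\Gamma^\vee}e^{-w|\nu_m|^2/2}\e(y\,m^\T u)$. We have $|\e(w\,m^\T u)-1|\le Cw^{-1/2}|\sqrt w\,\nu_m|^3$. By
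\eqref{eq:pack}, the ratio of the values at $y=w$ and $y=0$ is therefore $1+O(w^{-1/2})$, with a uniform constant.

Now suppose that all matrices $A_k$ of the sequence satisfy \eqref{eq:V}. We have just shown that \eqref{eq:half} holds for the
corresponding lattices $\Gamma_k$. For $a,b\in\mathcal N_0$ and almost all $k$, the numbers $a^\T A_kb$ are bounded integers,
so they are constant for almost all $k$. By Lemma~\ref{lem:limit}(i) the same is true of $u_\infty^\T A_ku_\infty$. This contradicts
Lemma~\ref{lem:limit}(ii).
\end{proof}

\section{Two families of large degree}\label{sec:families}
Both constructions rest on the Durfee rectangle identity (see \cite[\S3]{VZ})
\begin{equation}\label{eq:durfee}
\sum_{k-l=s}\frac{q^{kl}}{(q;q)_k(q;q)_l}=\frac1{(q;q)_\infty}\qquad(s\in\Z).
\end{equation}
For equal steps in rank three, \cite[Thm.~1.2]{HB4} shows that $k-l$ can be coupled to a third index only with a half-integral
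slope. The first family changes the step of the third index. The second iterates the half-integral coupling.

\begin{theorem}[unequal steps]\label{thm:unbounded}
For every $r\ge3$ and every integer $m\ge2$ there is a modular triple of rank $r$ with $d=(m,1,\dots,1)$, $B=0$, $c<0$ and
$K=\Q(2^{1/m})$. In particular $[K:\Q]=m$.
\end{theorem}
\begin{proof}
Let $r=3$ and $Q(n,k,l)=\frac m2n^2+kl+\frac12(k-l+n)^2$. Then
\[
AD=\begin{pmatrix}m+1&1&-1\\1&1&0\\-1&0&1\end{pmatrix},\qquad
A=\begin{pmatrix}1+1/m&1&-1\\1/m&1&0\\-1/m&0&1\end{pmatrix},
\]
and $AD$ is positive definite for $m\ge2$. By \eqref{eq:durfee} and Euler's identity,
\[
F(q)=(-q^{m/2};q^m)_\infty\,\frac{\sum_{s\in\Z}q^{s^2/2}}{(q;q)_\infty}.
\]
So the triple is modular with $c=-(m+2)/48$. Substitution shows that the Nahm point is
$\bigl(\frac12,\frac\theta{1+\theta},\frac1{1+\theta}\bigr)$ with $\theta=2^{1/m}$. For $r>3$, multiply by copies of
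$\sum_nq^{n^2/2}/(q;q)_n$, which has Nahm point $\frac12$ and $c=-\frac1{48}$.
\end{proof}

\begin{theorem}[equal steps]\label{thm:exp}
For every $t\ge1$ there is a symmetric modular triple of rank $2t+1$ with $[K:\Q]=2^{t+1}$.
\end{theorem}
\begin{proof}
Use indices $s_0,k_1,l_1,\dots,k_t,l_t$, put $s_j=k_j-l_j$ for $j\ge1$, and let
\[
Q=s_0^2+\sum_{j=1}^t\Bigl(k_jl_j+\bigl(s_j+\tfrac12s_{j-1}+\tfrac14\bigr)^2-\tfrac1{16}\Bigr).
\]
The triangle inequality gives $s_0^2+\sum_{j\ge1}(s_j+\frac12s_{j-1})^2\ge\frac14\sum_{j\ge0}s_j^2$, strictly unless all $s_j$ vanish.
Since $k_jl_j=\frac14(k_j+l_j)^2-\frac14s_j^2$, the quadratic part of $Q$ is positive definite.

The series $\sum_{s\in\Z}q^{(s+n/2+1/4)^2}$ is the same for every integer $n$, by translation and reflection in $s$. Summing over
the pairs $(k_j,l_j)$ from $j=t$ down to $j=1$ with \eqref{eq:durfee} gives
\[
F(q)=\sum_{n\ge0}\frac{q^{n^2}}{(q;q)_n}\cdot\Bigl(\frac{q^{-1/16}}{(q;q)_\infty}\sum_{s\in\Z}q^{(s+1/4)^2}\Bigr)^t .
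\]
By the first Rogers--Ramanujan identity the triple is modular, with $c=\frac t{48}-\frac1{60}$.

Let $\phi=\frac{1+\sqrt5}2$, and define $y_j\in(0,1)$ by $(1-y_j)/y_j=\phi^{(-1/2)^j}$. Take
$x=(\phi^{-1},y_1,1-y_1,\dots,y_t,1-y_t)$. All the linear forms $s_j+\frac12s_{j-1}$ vanish at the corresponding vector $u$.
So $Au$ is the gradient of $s_0^2+\sum_jk_jl_j$ at $u$, which is $v$. Thus $x$ is the Nahm point and $K=\Q(\phi^{1/2^t})$.
Since $\phi$ has norm $-1$, neither $\phi$ nor $-\phi$ is a square in $\Q(\sqrt5)$. By Capelli's criterion, $T^{2^t}-\phi$ is
irreducible over that field.
\end{proof}

\end{document}
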